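\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Nv}{N_{vac}}

\title{\textbf{\textsf{Causal Structure and Lifetime of Loop Quantum Gravity
Shock Wave Black Holes for Arbitrary Dust Profiles}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The global causal structure of the shock wave model of loop quantum gravity collapse is derived
for every marginally bound dust star of compact support. So far it has been inferred from special
solutions and from numerical evolutions. We treat a one-parameter family of conservation laws,
which contains the standard one and the alternatives proposed by Fazzini. For each law there is a
unique global entropy solution, its dust density stays non-negative, and the bounce produces a
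single outermost front. The spacetime has neither an event horizon nor a Cauchy horizon. For the
standard law, the black hole disappears a time $2\pi R^2/3\ell-4R/3+\mathcal O(\ell)$ after the
mass-averaged bounce time, for every profile whose shells bounce within a time of order $R$. Here
$R=2GM$ and $\ell=\gamma\sqrt\Delta$. The Oppenheimer-Snyder shock is found in closed form. It is
further shown that, for a macroscopic black hole, the front collects the outgoing light rays of
the interior and releases them as one ray. A distant observer therefore sees the interior at a
single instant, and the spacetime has no Penrose diagram in the usual sense. This focusing, the
super-luminal motion of the front and the discontinuity of its induced metric occur for every law
of the family.
\end{abstract}

\section{Introduction}

In general relativity, a star that has formed trapped surfaces ends in a singularity
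\cite{Penrose}. Loop quantum cosmology replaces the corresponding cosmological singularity by a
bounce \cite{APS}, and one would like to know what such a bounce implies for a black hole. Kelly,
Santacruz and Wilson-Ewing derived effective loop quantum gravity (LQG) equations for spherical
dust \cite{KSWvac,KSW}. They proposed that the bounced matter leaves the black hole as a shock wave.

The causal structure of this proposal was first studied by M\"unch \cite{Munch}. For a homogeneous
star whose surface follows a dust world line, he found that there is no causal horizon, and that
the re-expanding surface is space-like from the vacuum side but time-like from the matter side.
Husain, Kelly, Santacruz and Wilson-Ewing \cite{HKSW1,HKSW2} then formulated the model in terms of
weak solutions, following the classical work of Nolan \cite{Nolan}. The shock now obeys a jump
condition and is much slower than the surface used in \cite{Munch}. From a late-time approximation
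and from numerical evolutions of several profiles they obtained the lifetime $2\pi R^2/3\ell$ and
proposed a conformal diagram. Shell crossings were later shown to be generic \cite{FHW}, and the
numerics were extended beyond the marginally bound case \cite{CFW}. Fazzini \cite{Fazzini}
observed that the field equation has many conservation forms. He estimated lifetimes
$\propto M^{n+2}$, $n\in\mathbb N$, for a sequence of them, and left the possibility of shorter
lifetimes open. Super-luminal shocks are discussed in \cite{FM,LiuQu}. A different line of work
keeps the matter time-like and leads to further asymptotic regions or Cauchy horizons
\cite{Munch,LMYZ,FRS,GLSW,BP,BF}.

To our knowledge, the global properties of the shock wave spacetime have not been proven for
general initial data. This is the aim of the present paper. The main tool is that positivity of
the dust density is equivalent to monotonicity of the connection in time. Together with one
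entropy inequality and one conserved integral, this determines the outermost front without solving
the equation behind it. We obtain the absence of horizons and the lifetime for all profiles, and
the lifetime to within a few Planck times for the standard law. We also find a feature that is
missing from the diagrams of \cite{Munch,HKSW2}: the outgoing light rays of the interior merge
into one ray.

Sec.~\ref{sec:model} recalls the model and classifies its conservation laws.
Sec.~\ref{sec:causal} derives the motion of the front, the lifetime and the behaviour of light
rays. Sec.~\ref{sec:disc} solves the homogeneous collapse exactly, uses it to sharpen the lifetime,
and examines the discontinuity. We conclude in Sec.~\ref{sec:concl}. Existence and positivity are
proven in App.~\ref{app}.

\section{Loop Quantum Gravity Collapse with Shock Waves}\label{sec:model}

In dust time $t$ and areal radius $x$, the marginally bound metric of \cite{KSW,HKSW2} is
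\begin{equation}\label{metric}
 \dd s^2=-\dd t^2+(\dd x+N\,\dd t)^2+x^2\dd\Omega^2 ,
\end{equation}
where $N$ denotes the shift. The connection component $b$ obeys
$\dot b=-(2\gamma\Delta x)^{-1}\partial_x[x^3\sin^2(\sqrt\Delta\,b/x)]$, with $\gamma$ the
Barbero-Immirzi parameter and $\Delta$ the area gap. We set $\ell=\gamma\sqrt\Delta=1$, write
$R=2GM$ for the total mass $M$, and introduce
\begin{equation}
 \beta=-\frac{\sqrt\Delta\,b}{x},\qquad v=\frac{x^3}{R},\qquad \mu=v\sin^2\beta .
\end{equation}
The field equation, the dust density and the shift become
\begin{equation}\label{eom}
 \partial_t\beta=\tfrac32\,\partial_v\mu,\qquad
 \rho=\frac{3}{8\pi G}\,\partial_v\mu,\qquad N=x\sin\beta\cos\beta .
\end{equation}
Thus $\mu$ is the fraction of the mass inside $x$. The dust contracts for $0<\beta<\pi/2$ and
expands for $\pi/2<\beta<\pi$. In a smooth solution $\mu$ is constant along the characteristics
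$\dot x=-N$, which read $v=\mu[1+\frac94(t-t_b)^2]$ with $t_b$ the bounce time. The static vacuum
and the homogeneous solution are
\begin{equation}
 \omega(v)=\arcsin v^{-1/2}\quad(v\ge1),\qquad
 \beta_F(t)=\frac\pi2+\arctan\frac{3t}{2} .
\end{equation}

As initial data at $t=0$ we allow any contracting star with $\rho\geq0$ and compact support. This
means that $0\le\beta_0\le\pi/2$, that $\mu_0=v\sin^2\beta_0$ is non-decreasing, and that
$\mu_0=1$ for $v>v_0$. We take $v_0$ to be the smallest such number that is at least $2$. Voids,
thin shells and any number of density peaks are included. The shell $\mu\in(0,1)$ starts at
$v(\mu)=\inf\{v:\mu_0(v)\ge\mu\}$. In free fall it would bounce at
\begin{equation}
 t_b(\mu)=\tfrac23\sqrt{v(\mu)/\mu-1} .
\end{equation}

To continue past shell crossings one has to choose a conservation form
$\partial_tU(v,\beta)=\partial_vF(v,\beta)$ of Eq.~\eqref{eom}. Such an identity holds for all
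smooth solutions if and only if $\dd F=\frac32\,\partial_\beta U\,\dd\mu$ in the $(v,\beta)$-plane.
The level sets of $\mu$ in $0<\beta<\pi$ are connected, so $F=\frac32\Phi(\mu)$ and
$\partial_\beta U=\Phi'(\mu)$ for some function $\Phi$. Eq.~\eqref{eom} is invariant under
$v\mapsto\lambda v$, and the law is homogeneous under this scaling precisely if
$\Phi'\propto\mu^{k-1}$. Then $U$ is finite in flat space, $\beta=0$, precisely if $k>1/2$. We
therefore consider the family
\begin{equation}\label{law}
 \partial_t\big[k\,v^{k-1}g(\beta)\big]=\tfrac32\,\partial_v\mu^k,\qquad
 g(\beta)=\int_0^\beta\sin^{2k-2}\vartheta\,\dd\vartheta,\qquad k>\tfrac12 .
\end{equation}
The standard law of \cite{HKSW1,HKSW2} is $k=1$, and the laws of \cite{Fazzini} are $k=1+n/2$. We
abbreviate
\begin{equation}
 I=g(\pi)=\frac{\sqrt\pi\,\Gamma(k-\frac12)}{\Gamma(k)},\qquad c=\frac{2k}{2k-1},
\end{equation}
and note that $g(\pi-\beta)=I-g(\beta)$.

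In the variables $y=\ln v$ and $u=g(\beta)$, Eq.~\eqref{law} has no explicit dependence on
position:
\begin{equation}\label{balance}
 \partial_tu-\tfrac32\,\partial_yh(u)=\tfrac32\,k\,h(u),\qquad
 h=\frac{\sin^{2k}\beta}{k},\qquad h'(u)=\sin2\beta .
\end{equation}
By a solution we always mean the entropy solution of this equation in the sense of Kruzhkov
\cite{Kruzhkov}. A piecewise smooth solution is an entropy solution if each jump satisfies two
conditions \cite{Dafermos}. Let $u_-$ and $u_+$ be the inner and outer values, and let $s$ be the
slope of the chord of $h$ between them. First, the jump moves with $\dot y=-\frac32s$
(Rankine-Hugoniot). Second, $h$ lies above the chord if $u_->u_+$, and below it if $u_-<u_+$
(Oleinik).

App.~\ref{app} establishes the following properties. Statements about $\beta$ hold for every $t$
and almost every $v$, and $\mu(t,\cdot)$ is taken right-continuous.
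\begin{itemize}
\item[(P1)] There is a unique solution for all $t\ge0$, with $0\le\beta\le\pi$. It is continuous
in $t$ with values in $L^1_{loc}$. Ordered initial data give ordered solutions.
\item[(P2)] $\beta$ is non-decreasing in $t$.
\item[(P3)] $\mu$ is non-decreasing in $v$, and $\beta=\omega$ for $v>v_0e^{3t/2}$. Hence
$\rho\ge0$ and $0\le\mu\le1$.
\item[(P4)] For all $v_1>0$ and $t>t'$,
\begin{equation}\label{flux}
 \int_0^{v_1}\big[g(\beta(t,v))-g(\beta(t',v))\big]\,\dd(v^k)
 =\frac32\int_{t'}^{t}\mu^k(\tau,v_1)\,\dd\tau .
\end{equation}
\end{itemize}
Constants in $\mathcal O$-symbols depend only on $k$, unless they refer to $t\to\infty$ for a fixed
solution.

\section{Causal Structure}\label{sec:causal}

\subsection{Asymptotic Structure and Horizons}\label{sec:asym}

The radial null expansions of \eqref{metric} are proportional to $\pm1-N$. A sphere is therefore
trapped for $N>1$ and anti-trapped for $N<-1$. From $N^2=(R\mu/x)\cos^2\beta$ and $|N|\le x/2$ we
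obtain the bounds
\begin{equation}\label{Nbounds}
 |N|\le\frac x2,\qquad N^2\le\frac Rx,\qquad |N|^3\le\frac{R\mu}{2} .
\end{equation}
In vacuum, $\Nv^2=(R/x)(1-R/x^3)$ and the metric is asymptotically Schwarzschild \cite{KSWvac}.
For $R>4$ we have $\Nv>1$ on an interval $x_{in}<x<x_{out}<R$, which contains $v=2$. The outer
horizon lies at
\begin{equation}\label{we}
 w_e:=x_{out}^3/R=R^2-3+\mathcal O(R^{-2}) .
\end{equation}

Since $N$ is discontinuous, we have to say what a light ray is. We use Filippov's definition
\cite{Filippov}. Let $\underline N$ and $\overline N$ be the essential lower and upper limits of
$N$ at a spacetime point. An outgoing radial ray is a locally Lipschitz function $x(t)$ with
\begin{equation}\label{ray}
 1-\overline N\le\dot x\le1-\underline N\qquad\text{for almost all }t .
\end{equation}
A causal curve is a locally Lipschitz curve, parametrised by $t$, that is causal for some value of
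the shift in $[\underline N,\overline N]$. In particular it obeys $\dot x\le1-\underline N$. Where
$N$ is continuous these are the usual notions. An outgoing ray starts at every point, and every
limit of rays of the metrics with mollified shift satisfies \eqref{ray}.\footnote{We smooth the
metric and not $\beta$. Smoothing $\beta$ across the front would create a layer with $\mu>1$, and
hence negative densities.}

\subsection{Matter Region and Shock Front}\label{sec:front}

We first ask where the expanding matter can be. Because $\mu\le1$, every point with $v>1$ has
\begin{equation}\label{gap}
 \beta\le\omega(v)\qquad\text{or}\qquad\beta\ge\pi-\omega(v) .
\end{equation}
Let $\chi=1$ in the second case and $\chi=0$ in the first. Take the entropy inequality
\eqref{entropy} with $\kappa=g(\pi/2)$ and add Eq.~\eqref{balance}. On $v>1$, where $u\ne\kappa$,
this gives
\begin{equation}
 \partial_t(u-\kappa)_++\frac{3}{2k}\,\partial_yq\le\frac32\,\chi\sin^{2k}\beta,\qquad
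 q:=\chi\,(1-\sin^{2k}\beta) .
\end{equation}
The first term is non-negative by (P2). Moreover $\sin^{2k}\beta\le v^{-k}$, so that
$\chi\le q/(1-v^{-k})$. Therefore
\begin{equation}
 \partial_yq\le\frac{k\,v^{-k}}{1-v^{-k}}\,q=q\,\partial_y\ln(1-v^{-k}) ,
\end{equation}
and $q/(1-v^{-k})$ is non-increasing in $v$. This holds for almost all $t$, and by (P1) and
\eqref{gap} for all $t$. The function vanishes where $\chi=0$ and is at least $1$ where $\chi=1$.
Hence the expanding part of $v>1$ is a single interval $1<v<w(t)$. We call
\begin{equation}
 x=L(t):=\big(R\,w(t)\big)^{1/3}
\end{equation}
the front. By (P2) and (P3), $w$ is finite and non-decreasing, with $w(0)=1$.

Now use \eqref{flux} with $v_1$ in the far vacuum, where $\mu=1$. The integrand is non-negative,
and it is at least $I-2g(\omega)$ on the interval swept by the front. Thus
\begin{equation}\label{sweep}
 \int_{w(t')}^{w(t)}\big[I-2g(\omega)\big]\,\dd(v^k)\le\frac32\,(t-t') .
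\end{equation}
So $w$ is continuous. For $w\ge2$ we have $\omega\le\pi/4$, and $w^k$ is Lipschitz with a constant
depending only on $k$. This means
\begin{equation}\label{speed}
 0\le\dot L\le\mathcal O\big(R^{1/3}w^{1/3-k}\big)\qquad(w\ge2).
\end{equation}
The inequality $g(\omega)\le\sin^{2k-1}\omega/[(2k-1)\cos\omega]$ gives
$kv^{k-1}g(\omega)\le c/(2\sqrt{v-1})$, and hence
\begin{equation}\label{J}
 J(w):=\int_1^wg(\omega)\,\dd(v^k)\le c\sqrt{w-1} .
\end{equation}
With $t'=0$, Eq.~\eqref{sweep} then yields for all $t$
\begin{equation}\label{lower}
 t\ge\tfrac23I\,(w^k-1)-\tfrac43c\sqrt w .
\end{equation}

Next we show that the infall ends. We compare with a thin shell, $\beta=0$ for $v<v_s(t)$ and
$\beta=\omega$ for $v>v_s(t)$, with $v_s(0)=v_0$. Its initial data lie below $\beta_0$. The jump
condition integrates to $J(v_s)=J(v_0)-\frac32t$. The Oleinik condition holds while $v_s\ge2$,
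because $h$ is convex for $\beta\le\pi/4$. By \eqref{J}, the shell reaches $v=2$ no later than
\begin{equation}
 t_c:=\tfrac23\,c\sqrt{v_0-1},
\end{equation}
which is $c$ times the free-fall time from $v_0$. By (P1) and (P2), $\beta\ge\omega$ on $v>2$ for
all $t\ge t_c$. Together with \eqref{gap} this shows
\begin{equation}\label{vac}
 \beta=\omega\qquad\text{for }t\ge t_c,\quad v>\max(2,w(t)).
\end{equation}

It remains to locate the front. As in Lax's analysis of the late-time behaviour of conservation
laws \cite{Lax}, this is done with a conserved integral. Let $\beta_*=\pi/2$ for $v\le1$ and
$\beta_*=\omega$ for $v>1$. Write $g(\beta_*)-g(\beta_0)$ as an integral over $\vartheta$ and
substitute $\mu=v\sin^2\vartheta$. This gives
\begin{equation}
 \int_0^\infty\big[g(\beta_*)-g(\beta_0)\big]\dd(v^k)
 =\int_0^1\dd(\mu^k)\int_\mu^{v(\mu)}\frac{\dd v}{2\sqrt{\mu(v-\mu)}}=\frac32\,\bar t,
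 \qquad \bar t:=\int_0^1t_b(\mu)\,\dd(\mu^k).
\end{equation}
For $k=1$, $\bar t$ is the mass average of the free-fall bounce times. The left-hand side is at
most $I/2+J(v_0)$, so $0\le\bar t\le t_c+I/3$. Eq.~\eqref{flux} becomes the sum rule
\begin{equation}\label{sumrule}
 \int_0^\infty\big[g(\beta(t,v))-g(\beta_*(v))\big]\,\dd(v^k)=\frac32\,(t-\bar t\,) .
\end{equation}
The integrand is at most $I$ behind the front and non-positive ahead of it. Hence, for all $t$,
\begin{equation}\label{upper}
 t-\bar t\le\tfrac23I\,w^k ,
\end{equation}
and in particular $w\to\infty$. For $t\ge t_c$ and $w\ge2$ the integrand vanishes ahead of the
front, so
\begin{equation}\label{exact}
 \frac32\,(t-\bar t\,)=I\,w^k-\frac I2-J(w)-Z,\qquad
 Z:=\int_0^w\big[I-g(\beta)\big]\dd(v^k).
\end{equation}
We have $\beta\ge\pi-\omega$ on $1<v<w$, and therefore $0\le Z\le I+J(w)$. We summarise.

\begin{result}\label{r1}
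For every $k>1/2$ and all initial data of Sec.~\ref{sec:model}, the expanding region outside $v=1$
is bounded by one continuous, non-decreasing front $w(t)$, which tends to infinity. Whenever
$t\ge t_c$ and $w\ge2$, the spacetime ahead of the front is the static vacuum, and
\begin{equation}\label{twosided}
 0\le\tfrac23I\,w^k-(t-\bar t\,)\le I+\tfrac43c\sqrt w .
\end{equation}
\end{result}

\subsection{Lifetime of the Trapped Region}\label{sec:life}

The front does not control the core $v\le1$, so we need one more estimate. Suppose
$1<v_1<w(t')$. For $\tau\ge t'$ the angle $\beta$ near $v_1$ exceeds $\pi/2$ and does not decrease,
so $\mu(\tau,v_1)$ does not increase. The left-hand side of \eqref{flux} is at most $Iv_1^k$. With
(P3) we obtain
\begin{equation}\label{decay}
 \mu(t,v)\le v_1\left[\frac{2I}{3(t-t')}\right]^{1/k}\qquad\text{for }v\le v_1,\ t>t' .
\end{equation}

Let $t_e$ be the first time at which $L=x_{out}$, and set
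\begin{equation}
 T:=\tfrac23I\,w_e^k=\tfrac23I\,R^{2k}\big(1+\mathcal O(R^{-2})\big).
\end{equation}
Since $k>1/2$, we have $R/T\to0$ as $R\to\infty$. We call a collapse \emph{macroscopic} if
$t_c\le T/2$ and $R$ exceeds a sufficiently large constant that depends only on $k$. For $k=1$ the
first condition allows initial radii up to order $R^{5/3}$, which is about $10^{25}$ Schwarzschild
radii for a solar mass.

For a macroscopic collapse, \eqref{lower} gives $t_e\ge T-\mathcal O(R)\ge t_c$. So
\eqref{twosided} applies at $t_e$ and yields $t_e=\bar t+T+\mathcal O(R)$. Put $t_1=t_e-2R$. Then
$t_1\ge t_c+T/3$, and we claim that
\begin{equation}\label{late}
 0\le\dot L\le\tfrac14\quad\text{and}\quad N\le\tfrac14\ \text{ on }x<L(t),
 \qquad\text{for all }t\ge t_1 .
\end{equation}
Indeed, \eqref{upper} gives $\frac23Iw(t_1)^k\ge T-\mathcal O(R)$, so $w(t_1)\ge R^2/2$. By
\eqref{speed}, $\dot L=\mathcal O(R^{1-2k})$ from then on. On $1<v<w$ we have $N\le0$. For the
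core, \eqref{upper} shows that $w\ge2$ at the time $t'=\bar t+\frac23I\,2^k\le t_c+\mathcal O(1)$.
Eq.~\eqref{decay} with $v_1=3/2$ then gives $\mu=\mathcal O(T^{-1/k})=\mathcal O(R^{-2})$ for
$t\ge t_1$. By \eqref{Nbounds}, $|N|^3=\mathcal O(1/R)$ there, which proves \eqref{late}.

For $t_c\le t<t_e$ the vacuum just inside $x_{out}$ is trapped. For $t>t_e$ the vacuum lies
outside $x_{out}$, and \eqref{late} excludes trapped spheres behind the front. This proves the
following.

\begin{result}\label{r2}
In a macroscopic collapse there are trapped spheres at all times $t_c\le t<t_e$ and none after
$t_e$. Uniformly in the density profile,
\begin{equation}
 t_e=\bar t+T+\mathcal O(R),\qquad
 T\simeq\frac{2\sqrt\pi\,\Gamma(k-\frac12)}{3\,\Gamma(k)}\,R^{2k} .
\end{equation}
\end{result}

For $k=1$ and $k=3/2$ the leading terms are $2\pi R^2/3$ and $4R^3/3$, in agreement with the
estimates of \cite{HKSW2,Fazzini}. The range $1/2<k<1$ gives lifetimes shorter than $M^2$, which
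settles the question left open in \cite{Fazzini}. Every power of $M$ larger than one occurs.

\subsection{Radial Light Rays}\label{sec:rays}

Does every signal escape? Here we need no assumption on $R$ or $t_c$. By \eqref{Nbounds},
$|N|\le1/2$ for $x\ge4R$. Choose $v_1>1$ with $Rv_1\ge(4R)^3$. The front eventually passes $v_1$,
so by \eqref{decay} and \eqref{Nbounds} we have $|N|\le1/2$ everywhere after a finite time. From
then on every outgoing ray has $\dot x\ge1/2$. On the other hand, \eqref{lower} gives
$L=\mathcal O(t^{1/3k})=o(t)$. The ray therefore eventually stays ahead of the front. There it is
a null geodesic of the static vacuum, and it reaches null infinity at a finite retarded time
$t-\int^x\dd x'/(1-\Nv)$.

Finally, the Euclidean speed of any causal curve is at most $1+x/2$. Such a curve cannot leave
every compact set in finite $t$, in either time direction. We conclude:

\begin{result}\label{r3}
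For every $k>1/2$, every mass and all initial data of Sec.~\ref{sec:model}, every outgoing ray
reaches the future null infinity of the original exterior, so there is no event horizon. Every
inextendible causal curve meets every slice $t=\mathrm{const}\ge0$, so there is no Cauchy horizon.
\end{result}

We now ask \emph{when} the rays from the interior arrive. Consider a macroscopic collapse and the
region
\begin{equation}
 B=\{t_c\le t\le t_1,\ x\le x_{out}\}\ \cup\ \{t_1\le t\le t_e,\ L(t)\le x\le x_{out}\}.
\end{equation}
By \eqref{vac} and \eqref{late}, $B$ contains every trapped sphere with $t\ge t_c$. The argument
has three steps.

First, for $t\ge t_1$ the front cannot be crossed inwards by an outgoing ray. By \eqref{late}, a
ray behind the front has $\frac{\dd}{\dd t}(x-L)\ge1/2$. So a ray with $x\ge L$ keeps this
property. A ray that is behind the front at $t_1$ has a distance less than $R$ to cover, and it
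reaches the front before $t_1+2R=t_e$.

Second, define $x_*(t)=x_{out}$ for $t_c\le t\le t_e$, and continue $x_*$ for $t\ge t_e$ as an
outgoing ray. Then $x_*\ge L$ by the first step. Near any point of $x_*$ the shift is either
$\Nv$ or non-positive, so $\dot x_*\ge1-\Nv(x_*)$. A causal curve with $x>x_*$ lies in the open
vacuum region and obeys $\dot x\le1-\Nv(x)$. Therefore
\begin{equation}
 \frac{\dd}{\dd t}(x-x_*)_+\le K\,(x-x_*)_+,\qquad K=\sup_{x\ge x_{out}}|\Nv'|<\infty .
\end{equation}
By Gr\"onwall's lemma, no causal curve crosses $x_*$ outwards. Any two outgoing rays through
$(t_e,x_{out})$ can each play the role of $x_*$, so they coincide for $t\ge t_e$.

Third, take an outgoing ray that starts in $B$. At the time $t_e$ it has $x\ge L(t_e)=x_{out}$ by
the first step, and $x\le x_{out}$ by the second. It therefore passes through $(t_e,x_{out})$ and
follows $x_*$ afterwards.

\begin{result}\label{r4}
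In a macroscopic collapse, for every $k>1/2$ and every profile, all outgoing rays that start in
$B$ coincide for $t\ge t_e$. They reach null infinity at one and the same retarded time, and no
signal from $B$ arrives earlier.
\end{result}

The mechanism is simple. Inside the front light moves outwards faster than the front, while in the
trapped vacuum it moves inwards. The rays are caught on the front from both sides and carried out
with it. The centre $x=0$ belongs to $B$ for a proper time $t_1-t_c\ge T/2-\mathcal O(R)$, and a
distant observer sees this whole interval at once. In geometric optics the blueshift is infinite.
This is reminiscent of the thunderbolts of Hawking and Stewart \cite{HS}, although no quantum field
is involved here.

In a Penrose diagram, distinct outgoing rays are disjoint lines. Here the rays of an open region
merge, so no double null chart covers the spacetime. The diagrams of \cite{Munch,HKSW2} show
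correctly that there is no event horizon, but they cannot be read as conformal diagrams in the
strict sense.

For rays that start in the trapped vacuum, the proof did not use the jump condition. It used only
that, just behind the front, $N\le0$ and light is faster than the front. Both hold after the bounce
for the comoving surface of \cite{Munch}, where $N=-x\dot L/L$. These rays therefore merge in that
spacetime as well.

\section{The Spacetime Discontinuity}\label{sec:disc}

\subsection{Exact Oppenheimer-Snyder Shock}\label{sec:OS}

Consider a homogeneous star that bounces at $t=0$. For $t\le0$ the solution is continuous, with
$\beta=\beta_F(t)$ for $v<1+\frac94t^2$ and $\beta=\omega$ outside. For $t>0$ we make the ansatz
of \cite{HKSW2}, namely $\beta=\beta_F(t)$ for $v<w(t)$ and $\beta=\omega$ outside. In this
subsection $\omega$ stands for $\omega(w)$. Integration by parts gives
\begin{equation}\label{parts}
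 \tfrac12I+J(w)=w^kg(\omega)+\cot\omega .
\end{equation}
Since $\cot\beta_F=-\frac32t$, the sum rule \eqref{sumrule} with $\bar t=0$ becomes
\begin{equation}\label{OS}
 0=Q(t,w):=w^k\big[g(\beta_F)-g(\omega)\big]-\cot\omega-\frac32t
 =\int_\omega^{\beta_F}\frac{w^k\sin^{2k}\vartheta-1}{\sin^2\vartheta}\,\dd\vartheta .
\end{equation}
We have $\partial_wQ=kw^{k-1}[g(\beta_F)-g(\omega)]>0$. The integral is negative at $w=1$ and
positive at $w=1+\frac94t^2$. So there is a unique smooth root $w(t)$ between these values. In
particular, the shock lies strictly inside the surface used in \cite{KSW,Munch}. Since
$\partial_tQ=\frac32(w^k\sin^{2k}\beta_F-1)$, differentiating \eqref{OS} gives exactly the
Rankine-Hugoniot condition.

Because $h$ is not convex, the Oleinik condition has to be checked. Put $\epsilon=\pi-\beta_F$, so
that $\epsilon<\omega$, and $r=\sin\epsilon/\sin\omega<1$. By \eqref{OS} the slope of the chord
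satisfies
\begin{equation}\label{slope}
 0<-s=\frac{1-r^{2k}}{k\,(\cot\omega+\cot\epsilon)}\le2(1-r)\tan\epsilon
 <2\cos^2\epsilon\,\tan\epsilon=\sin2\epsilon .
\end{equation}
Here we used $1-r^{2k}\le2k(1-r)$ for $2k\ge1$, and $\cos^2\epsilon\ge1-r^2>1-r$. The difference
between $h$ and its chord vanishes at both ends and has derivative $\sin2\beta-s$. This derivative
is positive on $[\omega,\pi/2]$. On $[\pi/2,\beta_F]$ it is convex in $\beta$, and it is negative
at $\beta_F$ by \eqref{slope}. It thus changes sign exactly once, and $h$ lies above the chord.
The ansatz is therefore the entropy solution, for all $t$ and all $k>1/2$.

For $k=1$, set $\delta=\beta_F-\omega$. Eq.~\eqref{OS} reads
$\sin\beta_F/\sin\omega=\sin\delta/\delta$. Expanding $\sin(\omega+\delta)$ and
$\sin(\beta_F-\delta)$ gives the trajectory in closed form,
\begin{equation}\label{closed}
 t=\frac23\left(\frac{\delta}{\sin^2\delta}-\cot\delta\right),\qquad
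 L^3=R\left[1+\Big(\frac1\delta-\cot\delta\Big)^2\right],\qquad0<\delta<\pi .
\end{equation}
The limit $\delta\to\pi$ is the late-time law $L^3\simeq3Rt/2\pi$ of \cite{HKSW2}.

\subsection{Lifetime to Planck Accuracy}

Let $k=1$. Inserting \eqref{parts} and \eqref{we} into \eqref{exact} at $t=t_e$ gives
\begin{equation}\label{teZ}
 t_e=\bar t+\frac{2\pi}{3}R^2-\frac43R-2\pi-\frac23Z+\mathcal O(R^{-1}) .
\end{equation}
For the homogeneous star, $Z=w_e\epsilon=1/\pi+\mathcal O(R^{-1})$.

For a general star let $t_m=\sup_\mu t_b(\mu)$, and assume $t_m\le T/4$ with $R$ large. Then
$t_c\le\max(\frac43,2t_m)$, so the collapse is macroscopic. Moreover
$\mu_0\ge\min\{1,v/(1+\frac94t_m^2)\}$. By (P1), $\beta$ lies above the solution of
Sec.~\ref{sec:OS} with its bounce shifted to $t_m$.

Let $w_-\le w_e$ be the front of that solution at the time $t_e$. Eq.~\eqref{upper}, applied to
it, gives $\pi w_-\ge\frac32(t_e-t_m)$. Since $t_e\ge T-\mathcal O(R)$, both $t_e-t_m$ and $w_-$
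are of order $R^2$, and $w_e-w_-=\mathcal O(R+t_m)$. For $v<w_-$ we have
$\pi-\beta\le2/[3(t_e-t_m)]$. For $w_-<v<w_e$ we have $\pi-\beta\le\omega(w_-)$. Hence
\begin{equation}
 0\le Z\le\frac{2w_e}{3(t_e-t_m)}+\omega(w_-)\,(w_e-w_-)=\mathcal O(1+t_m/R).
\end{equation}
Restoring $\ell$, we arrive at the following refinement of Result~\ref{r2}.

\begin{result}\label{r5}
For the standard law, large $R/\ell$ and every profile with $t_m\le T/4$, the trapped region ends at
\begin{equation}
 t_e=\bar t+\frac{2\pi R^2}{3\ell}-\frac43R+\mathcal O\big(\ell\,(1+t_m/R)\big).
\end{equation}
For the homogeneous star the last term is $-(2\pi+\frac{2}{3\pi})\ell+\mathcal O(\ell^2/R)$.
\end{result}

If all shells bounce within a time of order $R$, the single number $\bar t$ thus fixes the end of
the black hole to within a bounded number of Planck times.

\subsection{Signature of the Front}

Can a different $k$ or a different profile remove the features found in \cite{Munch}? Let
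$t\ge t_c$ and $w\ge2$. The one-sided limits $N_\pm$ at the front exist because $\mu$ is monotone.
The metrics induced from outside and inside are
\begin{equation}
 \dd s^2_\pm=\big[(\dot L+N_\pm)^2-1\big]\dd t^2+L^2\dd\Omega^2 .
\end{equation}
Here $N_+=\Nv(L)>0$. On the inner side $\pi-\beta\le\omega\le\pi/4$, so $-N_+\le N_-\le0$. It
follows that
\begin{equation}
 (\dot L+N_+)^2-(\dot L+N_-)^2=(N_+-N_-)(2\dot L+N_++N_-)\ge2N_+\dot L .
\end{equation}
The two induced metrics therefore differ whenever the front moves. In addition, $\dot L+N_+>1$ for
$2\le w<w_e$ and $R>4$, so the front is space-like from outside on this whole range. Both
statements hold for every $k$ and every profile. The continuous shocks of \cite{LiuQu} solve a
balance law for $N$, which is not of the form \eqref{law}.

In \cite{Munch} the surface was time-like from inside. This does not survive the jump condition.
For the exact solution, $\dot L=-Ls/2$ and $N_-=-\frac12L\sin2\epsilon$, so
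\begin{equation}
 \dot L+N_-=-R^{1/3}a(t),\qquad a(t)=\tfrac12w^{1/3}(\sin2\epsilon+s).
\end{equation}
The function $a$ is positive by \eqref{slope} and does not depend on $R$. At any fixed $t>0$ the
shock is thus space-like from inside once $R>a(t)^{-3}$. For $k=1$ and large $t$ we have
$-s\simeq\epsilon\simeq2/3t$ and $w\simeq3t/2\pi$, so $Ra^3\simeq R/(18\pi t^2)$. For a large mass,
the shock is space-like from both sides from shortly after the bounce until
$t\simeq\sqrt{R\ell/18\pi}$.

\section{Conclusions}\label{sec:concl}

The causal analysis of \cite{Munch} concerned one homogeneous solution with a prescribed surface.
We have extended it to the entropy solutions of all marginally bound stars of compact support, and
to all conservation laws \eqref{law}. The absence of an event horizon and the $M^2$ lifetime of
\cite{HKSW1,HKSW2} now follow from the field equation for general data. The lifetime has a
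universal subleading term $-4R/3$, and the homogeneous shock is known exactly.

The choice of conservation law changes the lifetime to any power $M^{2k}$ with $k>1/2$, but it
does not change the causal picture. There is always one exterior and no event or Cauchy horizon.
For a macroscopic black hole there is also always a super-luminal front with a discontinuous
induced metric, and this front compresses the view of the interior into a single instant. The last
point matters for the information loss problem. The ray-tracing map to null infinity, from which
Hawking radiation is usually computed, is not invertible in this spacetime. The response of a
quantum field to the front therefore has to be understood before its back-reaction can be
neglected.

We have not treated non-marginally bound dust, pressure, density tails extending to infinity, or
conservation laws outside \eqref{law}. The statements about light rays refer to the effective
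metric with the prescription \eqref{ray}. Nothing is claimed about the time-like extensions of
\cite{LMYZ,FRS,GLSW,BF}, which continue the spacetime by a different rule.

\appendix
\section{Existence and Positivity of the Solutions}\label{app}

Consider $\partial_tu+\partial_yf(u)=\sigma(u)$ on $y\in\mathbb R$, with $f,\sigma\in C^1$,
$|f'|\le A$ and $|\sigma'|\le C$. An entropy solution is a bounded function, continuous in $t$ with
values in $L^1_{loc}$, that attains the initial data and satisfies
\begin{equation}\label{entropy}
 \partial_t|u-\kappa|+\partial_y\big[\mathrm{sgn}(u-\kappa)\,(f(u)-f(\kappa))\big]
 \le\mathrm{sgn}(u-\kappa)\,\sigma(u)
\end{equation}
in the sense of distributions, for every constant $\kappa$. We use three results of Kruzhkov
\cite{Kruzhkov}.
\begin{itemize}
\item[(K1)] Two entropy solutions, defined at least on the corresponding trapezoid, obey
\[
 \int_{y_1+At}^{y_2-At}|u-\tilde u|(t,y)\,\dd y\le e^{Ct}\int_{y_1}^{y_2}|u-\tilde u|(0,y)\,\dd y .
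\]
\item[(K2)] If $u\le\tilde u$ initially, then $u\le\tilde u$ for all $t$.
\item[(K3)] If $f$ and $\sigma$ are smooth with bounded derivatives, an entropy solution exists for
all bounded initial data.
\end{itemize}
In our case $f=-\frac32h$ and $\sigma=\frac32kh$. Extended by zero outside $[0,I]$, the function
$h$ is $C^1$ with $|h'|\le1$, so $A=3/2$. It is smooth on $(0,I)$. The centre is at $y=-\infty$,
and no boundary condition is needed there.

Let $p=\sin^2\beta_0$. Monotonicity of $\mu_0=e^yp$ is the linear condition
$(\partial_y+1)p\ge0$. For a non-negative mollifier $\phi_\eta$ in $y$ and $0<\eta<1/2$, put
\begin{equation}
 p_\eta=\eta+(1-2\eta)\,\phi_\eta*p,\qquad\beta_0^\eta=\arcsin\sqrt{p_\eta} .
\end{equation}
These data are smooth with bounded derivatives, satisfy $(\partial_y+1)p_\eta\ge0$, and converge to
$\beta_0$ almost everywhere as $\eta\to0$. They lie between the initial values of two homogeneous
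solutions, which stay in a compact subinterval of $(0,I)$ for any finite time. Modify $h$ away from
this subinterval so that it becomes smooth. Then (K3) gives a solution $u^\eta$, and (K2) confines
it to the subinterval. It therefore solves the unmodified equation, and it exists for all $t$.

For a short time $u^\eta$ is a classical solution. Its characteristics do not cross and carry
constant values of $\mu$, so $\partial_v\mu\ge0$ persists. By \eqref{eom},
$u^\eta(\tau)\ge u^\eta(0)$ for all small $\tau>0$. Time translation invariance and (K2) give
$u^\eta(t+\tau)\ge u^\eta(t)$ for all $t$. So $u^\eta$ is non-decreasing in time.

By (K1), the $u^\eta$ converge in $L^1_{loc}$ as $\eta\to0$, uniformly on bounded time intervals.
The limit is an entropy solution with values in $[0,I]$ and is non-decreasing in time. It is unique
by (K1), and (K2) gives the ordering. This proves (P1) and (P2).

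Multiplying \eqref{balance} by the smooth factor $v^k$ shows that \eqref{law} holds in the sense of
distributions. Its left-hand side is non-negative, so $\mu$ is non-decreasing in $v$ for almost all
$t$, and by continuity for all $t$. Applying (K1) to $u$ and to the static vacuum on $y>\ln v_0$
gives $\beta=\omega$ for $v>v_0e^{3t/2}$. This proves (P3).

Finally, integrate \eqref{law} over a rectangle whose inner edge tends to $v=0$. The flux through
this edge vanishes, since $\mu\le v$. This gives (P4) for almost all $v_1$, and by right-continuity
of $\mu$ for all $v_1$.

\end{document}
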